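\documentclass[centertags,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

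\title{On an exceptional rigid local system\\ and three elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dettweiler and Reiter found a motivic local system on the sphere with four
punctures which is rigid in $G_2$ but not in $\GL_7$. We give a short proof
of their theorem that needs neither monodromy matrices nor a computer.
The local system is obtained in one step from a product of three elliptic
curves. Its monodromy lies in $G_2$ because these curves have a point of
order three.
\end{abstract}

\section*{Introduction}

Let $X=\PP^1\setminus\{x_1,\ldots,x_r\}$ and let $G\leq\GL_n(\CC)$ be a
reductive group. A local system on $X$ with monodromy in $G$ is described by
its \emph{monodromy tuple} $(g_1,\ldots,g_r)\in G^r$, where $g_i$ is the
local monodromy at $x_i$ and $g_1\cdots g_r=1$. It is \emph{$G$-rigid} if
the tuples with product $1$ whose $i$-th entry is $G$-conjugate to $g_i$
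for every $i$ form finitely many orbits under simultaneous conjugation
by~$G$. As in \cite{DR06}, it is \emph{motivic} if it is a subquotient of
$R^i\pi_*\CC$ for a smooth morphism $\pi:Y\to X$. In this setting a
conjecture of Simpson \cite{Simpson} takes the following form.

\medskip
\noindent\textbf{Rigidity Conjecture:} If a local system is $G$-rigid and all
eigenvalues of its local monodromies are roots of unity, then it is motivic.
\medskip

Katz \cite{Katz96} settled the irreducible $\GL_n$-rigid case by means of
the middle convolution. Dettweiler and Reiter \cite{DR06} then gave the
following example, to which Katz's theorem does not apply. We write
$\J(n_1,\ldots,n_k)$ for the unipotent Jordan form with block sizes
$n_1,\ldots,n_k$, and $\zeta=e^{2\pi i/3}$.

\medskip
\noindent\textbf{Theorem 1} (Dettweiler--Reiter)\textbf{:}
{\itshape For any three distinct points $x_1,x_2,x_3\in\CC$ there is a local
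system $\cH$ of rank seven on $\PP^1\setminus\{x_1,x_2,x_3,\infty\}$ with
these properties:
\begin{enumerate}
\item It is $G_2(\CC)$-rigid, and its local monodromies at
$x_1,x_2,x_3,\infty$ have the Jordan forms
\[
\J(2,2,1,1,1),\quad \J(2,2,1,1,1),\quad
\diag(1,\zeta,\zeta,\zeta,\zeta^{-1},\zeta^{-1},\zeta^{-1}),\quad \J(3,3,1).
\]
\item Its monodromy group is Zariski dense in $G_2(\CC)$.
\item It is $\SO_7(\CC)$-rigid, and it is not $\GL_7(\CC)$-rigid.
\item It is motivic, as the rigidity conjecture predicts.
\end{enumerate}}

The delicate point is the containment in $G_2$, since the same Jordan forms
also occur for a tuple that is dense in $\SO_7$. In \cite{DR06}, and again in
the appendix to \cite{De08}, a chain of middle convolutions and tensor
products is evaluated to give explicit $7\times7$ matrices. The proof in
\cite{DR06} then finds an invariant line in $\Lambda^3\CC^7$ by computer, and
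determines the group from results of Aschbacher and the Guralnick--Saxl
classification of bireflection groups. The example reappears as a case of
the classification \cite{DR14}, where containment in $G_2$ is shown by
computing a differential operator and its second exterior power.
F\ae rgeman's work \cite{Faergeman} derives the motivicity of irreducible rigid
$G$-local systems on curves from the geometric Langlands programme. It takes
the rigid local system as given, and so concerns only part~(iv).

The proof in Section~\ref{sec:proof} runs as follows. Take $x_3=0$, and let
$\cA(\lambda)$ be the first cohomology of the elliptic curve
$v^2+3uv+\lambda v=u^3$. We define $\cH_t$ to be the parabolic cohomology,
in the variable $s$, of
\[
\cA(s/x_1)\otimes\cA(s/x_2)\otimes\cA(s/t).
\]
This is motivic and orthogonal by construction, and it has rank seven.
Cutting the $s$-sphere along a circle gives a polynomial equation for each
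local monodromy. These equations force both irreducibility and the Jordan
forms. The point of order three makes the $3$-adic closure of the monodromy
group a pro-$3$ group, which therefore lifts to $\Spin_7$. Scott's inequality
then yields a fixed spinor, and only $G_2$ remains. No result on the middle
convolution is used, and no result of \cite{De08,DR06,DR14,Faergeman}.

Several ideas are borrowed. The first two factors above form the rank four
local system from which \cite{DR06} starts. Our third factor replaces the
remaining steps there by one multiplicative convolution in the sense of
\cite{Katz90}; related Hadamard products are used in \cite{DR14}.
Forcing an invariant tensor by an Euler characteristic is a known way to
recognize $G_2$, see \cite{DR10}. The sign of a product of distinguished lifts to
a spin group is the lifting invariant of Fried and Serre \cite{Fried,Serre},
and the rigidity argument is Weil's \cite{Weil}. What appears to be new is
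the description of $\cH$ as a triple product and the $3$-adic determination
of this sign.

\section{Preliminaries}

\subsection{Tuples and their deformations}
Algebraic groups are taken over $\CC$ unless another field is named. A tuple
of matrices is called \emph{irreducible} if the group it generates is.

\begin{lem}\label{lem:weil}
Let $C_1,\ldots,C_r$ be conjugacy classes of a connected semisimple group
$G\leq\SL_n$, and let
\[
F=\{(g_1,\ldots,g_r)\in C_1\times\cdots\times C_r\mid g_1\cdots g_r=1\}.
\]
If $\g\in F$ is irreducible, then $F$ is smooth of dimension
$\sum\dim C_i-\dim G$ at $\g$, and the $G$-orbit of $\g$ has dimension
$\dim G$.
\end{lem}

\begin{proof}
By Schur's lemma, $\g$ fixes no nonzero element of the Lie algebra
$\mathfrak g$. This gives the dimension of the orbit. The differential at
$\g$ of the product map $\prod C_i\to G$ has image
$\sum_i\Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\,\mathfrak g$. An element orthogonal
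to this image under the Killing form is fixed by $g_1$, hence by $g_2$, and
so on. It is therefore zero, and the product map is a submersion at $\g$.
\end{proof}

\subsection{Parabolic cohomology of local systems}\label{sec:parabolic}
We recall some standard topology; see \cite[Sections 1 and 2]{DW}. Let $\cL$
be a local system of $\QQ$- or $\CC$-vector spaces on a punctured sphere
$j:U_0\hookrightarrow\PP^1$, with stalk $W$ and monodromy tuple
$(g_1,\ldots,g_r)$. Its \emph{parabolic cohomology} $H^1(\PP^1,j_*\cL)$ is
the image of $H^1_c(U_0,\cL)$ in $H^1(U_0,\cL)$. By Poincar\'e duality, a
nondegenerate alternating form on $\cL$ induces a nondegenerate symmetric
form on it. If $\cL$ and the punctures vary in a family without collisions,
then the parabolic cohomology groups form a local system on the base, and
the monodromy preserves this form.

Suppose that $W$ is self-dual and has no nonzero invariant vector. Then
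$j_*\cL$ has no cohomology in degrees $0$ and $2$. Its Euler characteristic
is $(2-r)\dim W+\sum\dim W^{g_i}$, so
\begin{equation}\label{eq:euler}
\dim H^1(\PP^1,j_*\cL)=\sum_i\rk(g_i-1)-2\dim W.
\end{equation}
In particular, every tuple with product $1$ acting on such a $W$ satisfies
\emph{Scott's inequality} \cite{Scott}
\begin{equation}\label{eq:scott}
\sum_i\rk(g_i-1)\geq 2\dim W.
\end{equation}

\subsection{A local system of rank two}\label{sec:elliptic}
Consider the elliptic curves
\[
E_\lambda:\quad v^2+3uv+\lambda v=u^3,\qquad
\lambda\in\PP^1\setminus\{0,1,\infty\}.
\]
Here $\Delta=27\lambda^3(1-\lambda)$ and $c_4=9(9-8\lambda)$, so the fibres
at $0,1,\infty$ have the Kodaira types $\mathrm I_3$, $\mathrm I_1$,
$\mathrm{IV}^*$. Let $\cA_\ZZ$ be the local system of the groups
$H^1(E_\lambda,\ZZ)$, with its alternating form. Let $\cA=\cA_\ZZ\otimes\CC$
have stalk $A$ and monodromy tuple $(a_0,a_1,a_\infty)$. We need two facts.

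\begin{itemize}
\item[(a)] By Kodaira's table \cite{Kodaira}, $a_0$ and $a_1$ have Jordan form
$\J(2)$, and $a_\infty$ has eigenvalues $\zeta,\zeta^{-1}$. Since
$a_0a_1a_\infty=1$ and $a_0$ is unipotent, the line $\ell=A^{a_1}$ is not an
eigenline of $a_\infty$.
\item[(b)] The point $(0,0)$ is a flex of $E_\lambda$, hence a section of order
three. As the monodromy has determinant $1$, it follows that $\cA_\ZZ/3$ is
an extension of the constant sheaf $\FF_3$ by itself.
\end{itemize}

\section{The proof of Theorem 1}\label{sec:proof}

After a translation we may assume $x_3=0$. Put
$X=\PP^1\setminus\{x_1,x_2,0,\infty\}$.

\subsection{Construction of the local system}\label{sec:construction}
Let $U=\{(s,t)\in X\times X\mid s\neq t\}$. The projection $q:U\to X$,
$(s,t)\mapsto t$, is a topological fibre bundle with fibres
$U_t=X\setminus\{t\}$. On $U$ we form the tensor product of pullbacks
\[
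\cM=\cA(s/x_1)\otimes\cA(s/x_2)\otimes\cA(s/t),
\]
and likewise $\cM_\ZZ$. It has rank eight and a nondegenerate alternating
form. Let $\cM_t$ be its restriction to $U_t$, and let $\cH$ be the local
system on $X$ with stalks
\[
\cH_t=H^1(\PP^1,j_*\cM_t),\qquad j:U_t\hookrightarrow\PP^1 .
\]
By Section~\ref{sec:parabolic}, $\cH$ is a local subsystem of $R^1q_*\cM$ and
carries a nondegenerate symmetric form. Both $\cH$ and the form are defined
over $\QQ$.

The local system $\cM_t$ has no invariants. Indeed, for small $t$ a loop
around $0$ and $t$ acts by a conjugate of
$a_0\otimes a_0\otimes a_\infty^{-1}$, which has no eigenvalue~$1$.
At each of $x_1,x_2,t$ the local monodromy is $a_1$ in one factor and trivial
in the others, so it fixes a space of dimension $4$. At $0$ it is
$a_0^{\otimes3}$, with Jordan form $\J(4,2,2)$. At $\infty$ it is
$a_\infty^{\otimes3}$, which fixes a plane. So \eqref{eq:euler} gives
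\[
\rk\cH=4+4+4+5+6-16=7 .
\]
Let $V$ be a stalk of $\cH$, and let $\h=(h_1,h_2,h_3,h_4)$ be the monodromy
tuple for the points $x_1,x_2,0,\infty$.

\subsection{The local monodromy}

\begin{defn}
A tuple $(g_1,\ldots,g_4)$ in $\SO_7$ with product $1$ is \emph{admissible} if
\[
(g_1-1)^2=(g_2-1)^2=(g_4-1)^3=0
\]
and $g_3$ has Jordan form
$\diag(1,\zeta,\zeta,\zeta,\zeta^{-1},\zeta^{-1},\zeta^{-1})$.
\end{defn}

\begin{prop}\label{prop:admissible}
The tuple $\h$ is admissible.
\end{prop}

\begin{proof}
By symmetry it suffices to study the monodromy $h$ of $\cH$ at
$x\in\{x_1,0,\infty\}$. Use the coordinate $z=s-x$, or $z=1/s$ if $x=\infty$.
Let $D$ be a small closed disc centred at $z=0$, and let $t$ run once around
a smaller concentric circle. The exact sequence
\begin{equation}\label{eq:cut}
H^1_c(\PP^1\setminus D,\,j_*\cM_t)\longrightarrow\cH_t
\longrightarrow H^1(D,\,j_*\cM_t)
\end{equation}
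is compatible with the monodromy. On each side of $\partial D$ we shall
identify the family of punctured surfaces over the circle with a product
$B\times S^1$. The monodromy on cohomology is then induced by an automorphism
of the coefficient system on $B$, namely the monodromy of $\cM$ along the
circles $\{p\}\times S^1$.

\emph{Outside $D$} the punctures do not move, and we keep $s$ fixed. The
automorphism is $1\otimes1\otimes b$, where $b$ is the local monodromy of
$\cA$ at the point $s/x$. For $x=x_1,0,\infty$, the element $b$ is conjugate
to $1,a_\infty,a_0$, respectively. Hence the monodromy of the left term of
\eqref{eq:cut} is annihilated, respectively, by the polynomial
\[
m(T)=T-1,\qquad T^2+T+1,\qquad (T-1)^2 .
\]

\emph{Inside $D$} the punctures are $x$ and $t$, and we rotate the whole disc
along with $t$. Call the resulting automorphism $\alpha$. During the rotation
$s$ turns once around $x$. The ratio $s/t$ stays constant if $x=0,\infty$,
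and it describes a small loop around $1$ if $x=x_1$. Cut $D$ into two discs,
containing $x$ and $t$ respectively, and let $M=A\otimes A\otimes A$ be the
stalk of $\cM_t$ at a point of the cut. The loop around $t$ acts on $M$ by
$g_t=1\otimes1\otimes a_1$. The action $g_x$ of the loop around $x$, and that
of $\alpha$, are as follows:
\[
\begin{array}{c|ccc}
x & x_1 & 0 & \infty\\ \hline
g_x & a_1\otimes1\otimes1 & a_0\otimes a_0\otimes a_0
    & a_\infty\otimes a_\infty\otimes a_\infty\\
\alpha & a_1\otimes1\otimes a_1 & a_0\otimes a_0\otimes1
    & a_\infty\otimes a_\infty\otimes1
\end{array}
\]
On a disc with one puncture, $j_*\cM_t$ has cohomology only in degree $0$.
The Mayer--Vietoris sequence therefore identifies the right term of
\eqref{eq:cut} with
\[
Q=M/(M^{g_x}+M^{g_t}),\qquad\text{where}\quad M^{g_t}=A\otimes A\otimes\ell .
\]
We claim that $\alpha$ acts trivially on $Q$.
\begin{itemize}
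\item For $x=x_1$ we have $Q=(A/\ell)\otimes A\otimes(A/\ell)$, and $a_1$ is
trivial on $A/\ell$.
\item For $x=0$ the spaces $M^{g_x}$ and $M^{g_t}$ have dimensions $3$ and $4$.
They meet in $0$, because $g_xg_t=a_0\otimes a_0\otimes a_\infty^{-1}$ fixes
no nonzero vector. So $Q$ is a line, and the unipotent element $\alpha$ is
trivial on it.
\item For $x=\infty$ let $e_+,e_-$ be an eigenbasis of $a_\infty$. Then
$M^{g_x}$ is spanned by $e_+^{\otimes3}$ and $e_-^{\otimes3}$. Since
$e_\pm\notin\ell$, we get
$Q\cong(A\otimes A)/\langle e_+\otimes e_+,\,e_-\otimes e_-\rangle$, on which
$a_\infty\otimes a_\infty$ is trivial.
\end{itemize}

It follows from \eqref{eq:cut} that $m(h)(h-1)=0$, that is,
\[
(h_1-1)^2=(h_2-1)^2=0,\qquad h_3^3=1,\qquad (h_4-1)^3=0 .
\]
In particular the orthogonal transformations $h_i$ have determinant $1$. For
$x=0$ the left term of \eqref{eq:cut} has no eigenvalue $1$ and the right term
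is a line, so $\dim V^{h_3}\leq1$. By orthogonality the eigenvalues $\zeta$
and $\zeta^{-1}$ of $h_3$ have the same multiplicity, which must be $3$.
\end{proof}

\begin{prop}\label{prop:jordan}
Every admissible tuple $(g_1,\ldots,g_4)$ is irreducible and has the Jordan
forms listed in Theorem~1\,(i).
\end{prop}

\begin{proof}
If $g_1$ and $g_2$ are trivial on a subquotient of $\CC^7$, then
$g_3=g_4^{-1}$ is both unipotent and of finite order there, hence trivial.
Such a subquotient has dimension at most one. This has two consequences:
\begin{itemize}
\item[(1)] The only line that can be invariant is the fixed line of $g_3$,
which is not isotropic.
\item[(2)] No subquotient of dimension $2$ or $3$ has an invariant
nondegenerate symmetric form. Indeed, blocks $\J(2)$ of an orthogonal
transformation occur in pairs, so $g_1$ and $g_2$ would be trivial on it.
\end{itemize}

Suppose that $W\neq0$ is invariant and totally isotropic. By (1), and by (2)
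applied to $W^\perp/W$, we have $\dim W=3$. On $W$ the element $g_3$ has
eigenvalues in $\{\zeta,\zeta^{-1}\}$, and determinant $1$ because the other
$g_i$ are unipotent. So it is a scalar $\zeta^{\pm1}$. Each of $g_1,g_2$ fixes
a plane in $W$ pointwise, so they fix a common nonzero vector. This is an
eigenvector of the unipotent element $g_4$ with eigenvalue $\zeta^{\mp1}$, a
contradiction.

Hence every invariant subspace is nondegenerate, and $\CC^7$ is an orthogonal
sum of irreducible subspaces. By (1) and (2), one of them has dimension $n=6$
or $n=7$. By Schur's lemma its orthogonal Lie algebra $\mathfrak{so}_n$ has no
invariants. Let $C_i$ be the class of $g_i$ in $\SO_n$. Applying
\eqref{eq:scott} to $\mathfrak{so}_n$ gives
\[
\sum\dim C_i\geq n(n-1).
\]
The class dimensions are listed in the Appendix. For $n=6$ the sum is at most
$6+6+6+10=28<30$, which is impossible. So $n=7$. The sum is now at most
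$8+8+12+14=42$, and equality holds only for the Jordan forms of Theorem~1.
\end{proof}

\subsection{The monodromy group}

\begin{lem}\label{lem:lift}
The $h_i$ have lifts $\tilde h_i\in\Spin_7$ such that
$\tilde h_1,\tilde h_2,\tilde h_4$ are unipotent, $\tilde h_3$ has order three,
and $\tilde h_1\tilde h_2\tilde h_3\tilde h_4=1$.
\end{lem}

\begin{proof}
Let $V_3$ be the quadratic space over $\QQ_3$ obtained from the rational
structure of $V$. We first show that the closure $P$ of
$\langle h_1,\ldots,h_4\rangle$ in $\SO(V_3)$, for the $3$-adic topology, is a
pro-$3$ group.

The group $\pi_1(X)$ acts trivially on $H^1(U_t,\FF_3)$, since it does not
permute the punctures. By Section~\ref{sec:elliptic}\,(b), $\cM_\ZZ/3$ is an
iterated extension of constant sheaves $\FF_3$ on $U$. The long exact
sequences show that $\pi_1(X)$ acts trivially on all composition factors of
$H^1(U_t,\cM_\ZZ/3)$. Let $L$ be the lattice $H^1(U_t,\cM_\ZZ)/\text{torsion}$.
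Then $L/3L$ is a subquotient of $H^1(U_t,\cM_\ZZ/3)$, so $\pi_1(X)$ acts on it
through a finite $3$-group. The kernel of
$\GL(L\otimes\ZZ_3)\to\GL(L/3L)$ is pro-$3$, so the closure of the image of
$\pi_1(X)$ in $\GL(L\otimes\ZZ_3)$ is pro-$3$ as well. This closure maps onto
$P$, because $V_3$ is an invariant subspace of $L\otimes\QQ_3$.

Now use the exact sequence given by the spinor norm,
\[
1\longrightarrow\{\pm1\}\longrightarrow\Spin(V_3)\longrightarrow\SO(V_3)
\longrightarrow\QQ_3^\times/(\QQ_3^\times)^2 .
\]
Every element of a pro-$3$ group is a square, so the spinor norm is trivial on
$P$. The inverse image of $P$ in $\Spin(V_3)$ is thus a profinite extension of
$P$ by $\{\pm1\}$. A Sylow pro-$3$ subgroup $P'$ of it maps isomorphically
onto $P$. Let $\tilde h_i\in P'$ be the lift of $h_i$. Then
$\tilde h_1\cdots\tilde h_4=1$ and $\tilde h_3$ has order three. For $i\neq3$,
one of $\pm\tilde h_i$ is unipotent, so the eigenvalues of $\tilde h_i$ in the
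Clifford algebra are all $1$ or all $-1$. The second case is excluded because
$\tilde h_i^{3^k}\to1$ as $k\to\infty$. Finally, extend scalars along any
field embedding $\QQ_3\hookrightarrow\CC$.
\end{proof}

\begin{prop}[Theorem 1\,(ii)]\label{prop:G2}
The Zariski closure $H\leq\SO_7$ of $\langle h_1,\ldots,h_4\rangle$ is $G_2$.
\end{prop}

\begin{proof}
We first show that $H\neq\SO_7$. Let $S$ be the spin representation of
$\Spin_7$; it is irreducible and self-dual, of dimension $8$. Write
$V=W\oplus W^*\oplus\CC$ with $W$ totally isotropic of dimension three. The
resulting embedding $\SL_3\to\SO_7$ lifts to $\Spin_7$, and as a
representation of $\SL_3$,
\[
S\cong\Lambda^0W\oplus\Lambda^1W\oplus\Lambda^2W\oplus\Lambda^3W
\cong V\oplus\CC
\]
(see \cite[Lecture 20]{FH}). Conjugacy classes of $\SO_7$ are determined by
their Jordan forms. So by Propositions \ref{prop:admissible}
and~\ref{prop:jordan}, the $h_i$ are conjugate to the images of the elements
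$\J(2,1)$, $\J(2,1)$, $\zeta\cdot1$, $\J(3)$ of $\SL_3$. A lift that is
unipotent, or of order three, is unique. Hence the $\tilde h_i$ of
Lemma~\ref{lem:lift} are conjugate to the images of the same elements in
$\Spin_7$, and
\[
\sum_i\rk(\tilde h_i-1\mid S)=\sum_i\rk(h_i-1\mid V)=2+2+6+4=14<2\dim S .
\]
By \eqref{eq:scott}, the $\tilde h_i$ fix a common nonzero vector of $S$. Its
stabilizer is a proper closed subgroup of $\Spin_7$, so $\dim H<\dim\SO_7$.

The group $H$ is irreducible and $7$ is prime. By Clifford's theorem, the
identity component $H^\circ$ is either diagonalizable or irreducible on $V$.
It contains the unipotent element $h_1\neq1$, so it is irreducible. The only
scalar in $\SO_7$ is $1$, so $H^\circ$ is semisimple, and it is simple because
$7$ is prime. By Weyl's dimension formula, the simple groups with an
irreducible representation of dimension $7$ are those of type $A_1$, $G_2$,
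$B_3$ and $A_6$ (see also \cite[Theorem 1.6]{Katz90}). The last two are too
large. In type $A_1$ every unipotent element $\neq1$ has Jordan form $\J(7)$,
unlike $h_1$. Hence $H^\circ=G_2$. All automorphisms of $G_2$ are inner, so
every element of $H$ is a scalar multiple of an element of $G_2$. The scalar
lies in $\SO_7$, and thus $H=G_2$.
\end{proof}

\subsection{Rigidity and motivic origin}
The next proposition completes the proof of Theorem~1.

\begin{prop}[Theorem 1\,(i), (iii) and (iv)]
The local system $\cH$ is rigid for $G_2$ and for $\SO_7$, is not rigid for
$\GL_7$, and is motivic.
\end{prop}

\begin{proof}
Let $G$ be one of $G_2,\SO_7,\SL_7$, let $C_i$ be the class of $h_i$ in $G$,
and let $F$ be as in Lemma~\ref{lem:weil}. Note that $\dim C_i$ is the rank of
$\Ad h_i-1$ on the Lie algebra of $G$.

For $G=\SO_7$ we have seen that $\sum\dim C_i=42$. Since
$\mathfrak{so}_7\cong\mathfrak g_2\oplus V$ as a representation of $G_2$, the
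sum for $G=G_2$ is $42-14=28$. In both cases it equals $2\dim G$, and every
point of $F$ is admissible, hence irreducible by
Proposition~\ref{prop:jordan}. By Lemma~\ref{lem:weil}, every orbit is open in
the variety $F$. So there are only finitely many orbits.

For $G=\SL_7$ the classes and orbits are those of $\GL_7$, and
$\sum\dim C_i=20+20+30+32=102$. By Lemma~\ref{lem:weil}, $F$ has dimension
$102-48=54$ at $\h$. Orbits have dimension at most $48$, so there are
infinitely many.

Finally, let $f:Y\to U$ be the family with fibres
$E_{s/x_1}\times E_{s/x_2}\times E_{s/t}$. The morphism
$\pi=q\circ f:Y\to X$ is smooth. By the K\"unneth formula, $\cM$ is a direct
summand of $R^3f_*\CC$. The fibres of the bundle $q$ are punctured spheres, so
$R^kq_*$ vanishes on local systems for $k\geq2$. The Leray spectral sequence
therefore gives the last of the inclusions
\[
\cH\subseteq R^1q_*\cM\subseteq R^1q_*R^3f_*\CC\subseteq R^4\pi_*\CC .\qedhere
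\]
\end{proof}

\begin{rem}
\begin{enumerate}
\item For any admissible tuple, the three unipotent lifts and the lift of
order three have product $\pm1$ in $\Spin_7$. The proof of
Proposition~\ref{prop:G2} shows that the sign $+1$ forces the group $G_2$.
The converse holds because $G_2$ is simply connected and so lifts to
$\Spin_7$. This sign is thus exactly the information that the Jordan forms
fail to record.
\item The classification in \cite{DR14} (case $P_5$) lists a single
$G_2$-dense tuple with these Jordan forms, up to conjugation. So $\cH$ is
isomorphic to the local system of \cite{DR06}. We have not used this.
\end{enumerate}
\end{rem}

\section{Appendix: The dimensions of the conjugacy classes}

Consider a unipotent matrix of size $n$ with $s_k$ Jordan blocks of size at
least $k$, and with $o$ blocks of odd size. Its class in $\GL_n$ has dimension
$n^2-\sum s_k^2$. If it lies in $\SO_n$, then each even block size occurs an
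even number of times, and its class in $\SO_n$ has dimension
\[
\tfrac12\Bigl(n(n-1)-\sum s_k^2+o\Bigr),
\]
see \cite[Sections 5.1 and 6.1]{CM}. The following table lists all nontrivial
unipotent Jordan forms in $\SO_7$ and $\SO_6$ with blocks of size at most
three. For $\SO_6$, one block of size one is to be omitted.
\[
\begin{array}{c|cccc}
 & \J(2,2,1,1,1) & \J(3,1,1,1,1) & \J(3,2,2) & \J(3,3,1)\\ \hline
\SO_6 & 6 & 8 & - & 10\\
\SO_7 & 8 & 10 & 12 & 14\\
\GL_7 & 20 & 22 & 30 & 32
\end{array}
\]
The element of order three has centralizer $\GL_3$ in $\SO_6$ and in $\SO_7$,
and centralizer $\GL_1\times\GL_3\times\GL_3$ in $\GL_7$. Its classes have
dimensions $6$, $12$ and $30$, respectively.

\end{document}
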